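\documentstyle[aps,preprint]{revtex}
\begin{document}
\draft

\title{Size and field dependence of the viscosities of the Gay-Berne and other nematic liquid crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We derive the leading dependence of the six viscosities and the flow alignment parameter of a nematic on the size $L$ of a periodic sample and on an aligning field $H$. The corrections are proportional to $1/L$ and $|H|$. Their amplitudes follow from fluctuating hydrodynamics with no adjustable parameter, for arbitrary Frank constants and with backflow and inertia included. We also find the $t^{-3/2}$ tail of the stress correlations. The results allow simulated viscosities, such as those of the Gay-Berne model, to be extrapolated to an infinite sample in zero field.
\end{abstract}
\pacs{61.30.-v, 61.30.Dk, 66.20.+d}

\narrowtext

The viscosities of a model liquid crystal can be computed directly from its intermolecular potential, and the Gay-Berne (GB) fluid \cite{GB} has been the usual testing ground. Three methods have been used. The first relies on equilibrium correlation functions. In this way Smondyrev, Loriot and Pelcovits \cite{SLP} obtained all six viscosities of a system of 256 particles, steadying the director with a strong magnetic field and assuming that the flow alignment parameter $\lambda$ is unity. The second, due to Sarman and Evans \cite{SE}, fixes the director with a constraint torque and yields $\lambda$ as well. The third measures the response to an imposed flow \cite{Cozzini,Wu}. In each case one learns the viscosities of a small sample, often in a strong field. In a dense simple fluid the sample size matters little: the self-diffusion constant has a well known $1/L$ correction, but the shear viscosity hardly changes \cite{DK,YH}. A nematic is different. Its long wavelength director fluctuations are both large and slow, and a small cell or a field removes them.

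Earlier work on these fluctuations has dealt mainly with other quantities. Their quenching by a field makes the birefringence linear in $|H|$ \cite{dGP,Poggi}, and they produce long-time tails in the orientational correlations of single molecules \cite{Masters}. In smectics the corresponding fluctuations make some viscosities diverge \cite{MRT}. The closest calculation for nematics that we know is that of De {\it et al.} \cite{De}, who studied supercooling at one loop with equal Frank constants, keeping bubbles of density or director propagators. In this Letter we obtain the complete leading correction, in both $1/L$ and $|H|$, to every viscosity and to $\lambda$. To our knowledge it has not been given before. It involves only macroscopic constants, and it includes backflow and fluid inertia, the latter being important in GB fluids, where bend modes can propagate \cite{HA}. We find that the correction to the bulk viscosities is amplified by the density dependence of the Frank constants, and that for equal Frank constants a weak field always raises the rotational viscosity. Our method, which follows the covariance of the hydrodynamic modes in an imposed flow, is borrowed from the theory of simple fluids \cite{Andreev,AMT}. The work is analytical, and we report no new simulations.

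At long wavelengths the GB nematic, like any nematic with short-ranged forces, has the free energy density
\begin{equation}
{1\over2}\left[K_1(\nabla\cdot{\bf n})^2+K_2({\bf n}\cdot\nabla\times{\bf n})^2+K_3|{\bf n}\times\nabla\times{\bf n}|^2-hn_3^2\right],
\end{equation}
where $h=\chi_aH^2\ge0$ and the field lies along the 3-axis ${\bf\hat z}$. Let $G_{ij}$ be the derivative of the $i$th velocity component with respect to $x_j$, let $A$ and $W$ be its symmetric and antisymmetric parts, and let $B=W+\lambda A$. The viscous dissipation per unit volume is \cite{dGP,FLMSP}
\begin{equation}
\label{D}
{\cal D}=\gamma_1|\dot{\bf n}-B{\bf n}+{\bf n}({\bf n}\cdot B{\bf n})|^2+Q({\bf n};A),
\end{equation}
where $\dot{\bf n}$ is the material derivative and
\begin{eqnarray}
\label{Q}
Q&=&2\nu_2{\rm Tr}A^2+(\nu_4-\nu_2)({\rm Tr}A)^2+\beta_1|A{\bf n}|^2\nonumber\\
&&+\beta_2({\bf n}\cdot A{\bf n})^2+2\beta_3({\rm Tr}A)({\bf n}\cdot A{\bf n}),
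\end{eqnarray}
with $\beta_1=4(\nu_3-\nu_2)$, $\beta_2=2(\nu_1+\nu_2-2\nu_3)$ and $\beta_3=\nu_5-\nu_4+\nu_2$. The viscosities $\nu_i$ are those of Ref.~\cite{SLP}. The viscous stress and the friction on the director are the derivatives of the Rayleigh function ${\cal D}/2$ with respect to $G$ and $\dot{\bf n}$. We take the $K_i$ to be positive and the dissipation to be positive definite.

We consider a periodic cube of side $L$ and volume $V$, deformed adiabatically with a small uniform gradient $G$. The mean director is held along ${\bf\hat z}$ by a uniform torque, as in Ref.~\cite{SE}. When $L$ greatly exceeds the coherence length $\xi=(K_3/h)^{1/2}$, the field can supply this torque by itself. We subtract from the mean stress its equilibrium value in the instantaneous cell and contract the remainder with $G$. The result $P(G)$ is the power dissipated per unit volume. For an infinite sample in zero field it equals ${\cal D}$ with ${\bf n}={\bf\hat z}$ and $\dot{\bf n}=0$. The simple shears $G_{13}=1$, $G_{31}=1$ and $G_{12}=1$ then give the Miesowicz viscosities
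\begin{equation}
\eta_1=\nu_3+{\gamma_1\over4}(1+\lambda)^2,\quad
\eta_2=\nu_3+{\gamma_1\over4}(1-\lambda)^2,\quad
\eta_3=\nu_2,
\end{equation}
and the rotation $G_{13}=-G_{31}=1$ gives $\gamma_1$. The diagonal flows $(-{1\over2},-{1\over2},1)$, $({1\over2},{1\over2},0)$ and $({1\over3},{1\over3},{1\over3})$ give $2\nu_1+\nu_2$, $\nu_4$ and $\zeta=(2\nu_1+\nu_2+3\nu_4+6\nu_5)/9$ respectively. These seven numbers determine the six viscosities and $\lambda$, and we use the same flows to define them at finite $L$ and $H$.

We make the standard assumption of mode-coupling theory \cite{EHL,FNS}: the long wavelength motion obeys the hydrodynamic equations with thermal noise, and the nonlinear terms can be ordered by power counting. Let $\ell=\min(L,\xi)$. Modes with $k\gg1/\ell$ are insensitive to $L$ and depend analytically on $h$, so that to order $1/\ell$ they only dress the coefficients to their macroscopic values. On the scale $\ell$ the director fluctuation ${\bf m}$ is of order $\ell^{-1/2}$, the fluctuations of velocity, density and temperature are of order $\ell^{-3/2}$, and the damping rates are of order $\ell^{-2}$. Each extra factor of ${\bf m}$, and each advective or pressure nonlinearity, is thus smaller than the damping terms by $\ell^{-1/2}$. The one-loop term is of order $1/\ell$ and the remainder is of higher order. (In simple fluids the sound modes make the next term of relative order $\ell^{-1/2}$ \cite{ED}.)

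At one loop we need the stress to second order in the fluctuations, and the linear equations for the fluctuations to first order in $G$. The other vertices, including the cubic terms of the Frank energy, could enter only through modes with ${\bf k}=0$, and these are fixed by the constraint and the conservation laws. If $k_BT\phi({\bf k},h)$ is the power dissipated by the modes of wavevector ${\bf k}$, the departure of $P$ from its value in an infinite sample at zero field is therefore
\begin{equation}
\label{main}
\delta P=k_BT\left[{1\over V}\sum_{{\bf k}\ne0}\phi({\bf k},h)-\int{d^3k\over(2\pi)^3}\,\phi({\bf k},0)\right]+o(1/\ell).
\end{equation}
The sum and the integral are taken with the same smooth cutoff, which is then removed.

The function $\phi$ splits as $\phi_d+\phi_s$, where $\phi_d$ comes from the director and the transverse velocity ${\bf v}$, and $\phi_s$ from sound and heat. The cross correlations of sound with the other modes are suppressed by a factor of $k$, the ratio of damping rate to frequency. The couplings of the entropy to $k{\bf m}$ and ${\bf v}$, such as the viscous heating proportional to $Gkv$, also carry one more gradient than the terms we keep.

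To find $\phi_d$ we write ${\bf n}={\bf m}+(1-m^2/2){\bf\hat z}$ and use coordinates that move with the imposed flow, so that $\dot{\bf k}=-G^\top{\bf k}$. To each ${\bf k}$ we assign one standing wave, with director fluctuation $\sqrt2\,{\bf m}\cos{\bf k}\cdot{\bf x}$ and velocity $\sqrt2\,{\bf v}\sin{\bf k}\cdot{\bf x}$. The other quadrature obeys the same equations and is assigned to $-{\bf k}$. The wave has the velocity gradient $G'={\bf v}{\bf k}^\top$, from which we form $A'$ and $B'$ as before. Let ${\bf k}=k(\sin\theta\,{\bf\hat e}_1+\cos\theta\,{\bf\hat z})$ and ${\bf\hat e}_2={\bf\hat z}\times{\bf\hat e}_1$. We resolve ${\bf m}$ along ${\bf\hat e}_1$ and ${\bf\hat e}_2$, and ${\bf v}$ along ${\bf\hat t}_1=\cos\theta\,{\bf\hat e}_1-\sin\theta\,{\bf\hat z}$ and ${\bf\hat t}_2={\bf\hat e}_2$. The stiffness $\kappa$ and the matrices defined by $\Lambda{\bf v}=(B'{\bf\hat z})_\perp$ and ${\bf v}\cdot\mu{\bf v}=Q({\bf\hat z};A')$ are then diagonal:
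\begin{eqnarray}
\kappa_\alpha&=&k^2(K_\alpha\sin^2\theta+K_3\cos^2\theta)+h,\qquad\alpha=1,2,\\
\Lambda_1&=&{k\over2}(1+\lambda\cos2\theta),\qquad\Lambda_2={k\over2}(1+\lambda)\cos\theta,\\
\mu_1&=&k^2[\nu_3\cos^22\theta+{\textstyle{1\over2}}(\nu_1+\nu_2)\sin^22\theta],\\
\mu_2&=&k^2[\nu_2\sin^2\theta+\nu_3\cos^2\theta].
\end{eqnarray}

For any $3\times3$ matrix $Z$, let $\tilde Z$ be its block perpendicular to ${\bf\hat z}$ minus $Z_{33}$ times the unit matrix. The perpendicular part of $B{\bf n}-{\bf n}({\bf n}\cdot B{\bf n})$ is ${\bf s}+\tilde B{\bf m}+O(m^2)$, where ${\bf s}=(B{\bf\hat z})_\perp$. We insert $G+G'$ in Eq.~(\ref{D}) and average over the cell. The advective term drops out because ${\bf k}\cdot{\bf v}=0$, and the second order part of ${\cal D}/2$ is
\begin{equation}
\label{R}
R={\gamma_1\over2}|\dot{\bf m}-\Lambda{\bf v}-\tilde B{\bf m}|^2+{1\over2}{\bf v}\cdot\mu{\bf v}+{\bf v}\cdot E{\bf m}+{1\over2}{\bf m}\cdot X{\bf m}.
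\end{equation}
The matrix $E$ collects the product of ${\bf s}$ with $\tilde B'{\bf m}$ and the terms of $Q$ that are linear in each of $A$, $A'$ and ${\bf m}$. With ${\bf a}=(A{\bf\hat z})_\perp$,
\begin{eqnarray}
\label{E}
{\bf v}\cdot E{\bf m}&=&\gamma_1{\bf s}\cdot\tilde B'{\bf m}+\beta_1(A{\bf m}\cdot A'{\bf\hat z}+A{\bf\hat z}\cdot A'{\bf m})\nonumber\\
&&+2\beta_2({\bf a}\cdot{\bf m})A'_{33}+2(\beta_2A_{33}+\beta_3{\rm Tr}A)\,{\bf\hat z}\cdot A'{\bf m}.
\end{eqnarray}
To obtain $X$ we note that for $\dot{\bf n}=0$ and $G'=0$ the dissipation is ${\bf n}\cdot F{\bf n}+\alpha_1({\bf n}\cdot A{\bf n})^2$ plus a constant. Here $\alpha_1=\beta_2-\gamma_1\lambda^2$ is the first Leslie coefficient and $F=\gamma_1B^\top B+\beta_1A^2+2\beta_3({\rm Tr}A)A$. Expanding in ${\bf m}$, and removing the part already contained in the first term of $R$, gives
\begin{equation}
\label{X}
X=\tilde F+\alpha_1(4{\bf a}{\bf a}^\top+2A_{33}\tilde A)-\gamma_1\tilde B^\top\tilde B.
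\end{equation}

Apart from the noise, the equations of motion that follow from $R$ are
\begin{equation}
\label{eom}
\dot{\bf m}=\Lambda{\bf v}-\gamma_1^{-1}\kappa{\bf m}+\tilde B{\bf m},\qquad
\rho(\dot{\bf v}+G{\bf v})=-\Lambda\kappa{\bf m}-\mu{\bf v}-E{\bf m},
\end{equation}
where $\rho$ is the mass density and the second equation is projected perpendicular to ${\bf k}$. The power per unit volume delivered to the wave is
\begin{equation}
\label{power}
{\bf m}\cdot\kappa\tilde B{\bf m}+{\bf v}\cdot E{\bf m}+{\bf m}\cdot X{\bf m}-\rho{\bf v}\cdot A{\bf v}+{1\over2}{\bf m}\cdot\kappa'{\bf m}-{\dot T\over2T}\rho v^2,
\end{equation}
with $\kappa'=(T/V)\,d(V\kappa/T)/dt$. In this derivative $\kappa$ is the tensor in fixed axes, ${\bf k}$ moves with the flow, and $T$ and the material constants follow the adiabat.

The first three terms of Eq.~(\ref{power}) are $G_{ij}\partial R/\partial G_{ij}$, evaluated with Eq.~(\ref{eom}), and the fourth is the work of the Reynolds stress. The last two combine the isothermal work of the elastic stress with a thermal effect. An excess energy density $\delta e={1\over2}[{\bf m}\cdot(\kappa-T\partial_T\kappa){\bf m}+\rho v^2]$ in the wave is taken from the rest of the fluid, and lowers its pressure $p$ by $(\partial p/\partial e)_\rho\,\delta e$. Since $\dot T/T=-(\partial p/\partial e)_\rho{\rm Tr}G$, this adds $-(\dot T/T)\delta e$ to the power. Equal-time correlations of the noise with ${\bf m}$ and ${\bf v}$ do not depend on $G$ at this order, and belong to the equilibrium stress that we subtract.

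The four-vector $y=(V/k_BT)^{1/2}(\kappa^{1/2}{\bf m},\rho^{1/2}{\bf v})$ has unit covariance in equilibrium. We write $\langle yy^\top\rangle=1+\Delta$ and use the constancy of $\rho V$. To first order in $G$, Eq.~(\ref{eom}) gives
\begin{equation}
\label{lyap}
\dot\Delta=-M\Delta-\Delta M^\top+S,\quad
M=\left(\begin{array}{cc}a&-\Omega\\ \Omega&d\end{array}\right),\quad
S=\left(\begin{array}{cc}u&-g^\top\\ -g&w\end{array}\right).
\end{equation}
The blocks of $M$ are diagonal, with $a_\alpha=\kappa_\alpha/\gamma_1$, $d_\alpha=\mu_\alpha/\rho$ and $\Omega_\alpha=\Lambda_\alpha(\kappa_\alpha/\rho)^{1/2}$. The blocks of $S$ are
\begin{eqnarray}
u&=&\kappa^{-1/2}(\kappa'+\kappa\tilde B+\tilde B^\top\kappa)\kappa^{-1/2},\qquad g=\rho^{-1/2}E\kappa^{-1/2},\nonumber\\
w_{\alpha\beta}&=&-2\,{\bf\hat t}_\alpha\cdot A{\bf\hat t}_\beta-(\dot T/T)\delta_{\alpha\beta}.
\end{eqnarray}
The same matrices occur in Eq.~(\ref{power}). Its average, less the equilibrium part, yields
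\begin{equation}
\label{phitr}
\phi_d={\rm Tr}(\kappa^{-1}X)+{1\over2}{\rm Tr}(\Theta S\Theta\Delta),
\end{equation}
where $\Theta={\rm diag}(1,1,-1,-1)$.

The steady state of Eq.~(\ref{lyap}) separates into one system for each pair $\alpha,\beta$. Let $\Delta_1,\ldots,\Delta_4$ be the $m_\alpha m_\beta$, $v_\alpha v_\beta$, $v_\alpha m_\beta$ and $m_\alpha v_\beta$ elements of $\Delta$, and let $a_+=a_\alpha+a_\beta$ and $d_+=d_\alpha+d_\beta$. Then
\begin{eqnarray}
a_+\Delta_1-\Omega_\alpha\Delta_3-\Omega_\beta\Delta_4&=&u_{\alpha\beta},\nonumber\\
d_+\Delta_2+\Omega_\beta\Delta_3+\Omega_\alpha\Delta_4&=&w_{\alpha\beta},\nonumber\\
(d_\alpha+a_\beta)\Delta_3+\Omega_\alpha\Delta_1-\Omega_\beta\Delta_2&=&-g_{\alpha\beta},\nonumber\\
(d_\beta+a_\alpha)\Delta_4+\Omega_\beta\Delta_1-\Omega_\alpha\Delta_2&=&-g_{\beta\alpha}.
\end{eqnarray}
Eliminating $\Delta_1$ and $\Delta_2$ leaves $D(\Delta_3,\Delta_4)^\top=-{\bf f}$, where
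\begin{eqnarray}
{\bf f}&=&(g_{\alpha\beta},g_{\beta\alpha})^\top+u_{\alpha\beta}{\bf b}/a_+-w_{\alpha\beta}{\bf c}/d_+,\nonumber\\
D&=&{\rm diag}(d_\alpha+a_\beta,\,d_\beta+a_\alpha)+{\bf b}{\bf b}^\top/a_++{\bf c}{\bf c}^\top/d_+,
\label{fD}
\end{eqnarray}
with ${\bf b}=(\Omega_\alpha,\Omega_\beta)^\top$ and ${\bf c}=(\Omega_\beta,\Omega_\alpha)^\top$. The pair contributes ${1\over2}(u_{\alpha\beta}\Delta_1+w_{\alpha\beta}\Delta_2+g_{\alpha\beta}\Delta_3+g_{\beta\alpha}\Delta_4)$ to Eq.~(\ref{phitr}), and therefore
\begin{equation}
\label{phid}
\phi_d=\sum_\alpha{X_{\alpha\alpha}\over\kappa_\alpha}+{1\over2}\sum_{\alpha\beta}\left[{u_{\alpha\beta}^2\over a_+}+{w_{\alpha\beta}^2\over d_+}-{\bf f}\cdot D^{-1}{\bf f}\right].
\end{equation}

Sound and heat contribute as in a simple fluid \cite{EHL,AMT,Onuki}, except that their damping depends on direction. The flow changes the energy of a sound wave in proportion to its frequency $c_sk$, and this energy relaxes to $k_BT$ at the rate $\Gamma k^2$. The flow conserves the variance of a mode of the specific entropy, which relaxes at the rate $2D_Tk^2$ to a value proportional to $c_p$. Here $D_T$ is the thermal diffusivity along ${\bf\hat k}$, and $\Gamma=Q({\bf\hat z};{\bf\hat k}{\bf\hat k}^\top)/\rho+(c_p/c_v-1)D_T$. As with $u$ and $w$ above, the rate that drives each mode also gives its stress, so that
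\begin{equation}
\label{phis}
\phi_s={(\dot c_s/c_s-{\bf\hat k}\cdot A{\bf\hat k}-\dot T/T)^2\over\Gamma k^2}+{(\dot c_p/c_p)^2\over4D_Tk^2}.
\end{equation}

Equations (\ref{main}), (\ref{phid}) and (\ref{phis}) are our main result. The function $\phi$ does not depend on the choice of basis and is smooth for ${\bf k}\ne0$. It obeys $\phi(s{\bf k},s^2h)=s^{-2}\phi({\bf k},h)$, so $\phi({\bf k},h)-\phi({\bf k},0)$ falls off as $k^{-4}$ and is integrable. The difference between the sum and the integral of $\phi({\bf k},0)$ also has a limit as the cutoff is removed. To see this, separate smoothly a neighborhood of ${\bf k}=0$ and apply Poisson summation to the rest, whose Fourier transform decays faster than any power. Rescaling ${\bf k}$ now shows that
\begin{equation}
\delta P\simeq{k_BT\over L}\,\Phi(L/\xi),
\end{equation}
with $\Phi$ known explicitly from Eq.~(\ref{main}). The correction is proportional to $1/L$ in zero field and to $|H|$ in an infinite sample. Sound and heat affect only the first of these laws.

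The result passes three checks. First, a rigid rotation about the director must not dissipate. In that case $\kappa'=\tilde B\kappa-\kappa\tilde B$, and $u$, $w$, $E$ and $X$ all vanish, for any Frank constants. Second, since $M^\top=\Theta M\Theta$, the stress conjugate to one flow that is induced by another involves ${\rm Tr}(S_1\Theta e^{-Mt}S_2\Theta e^{-Mt})$. This is symmetric in the two flows, so the Parodi relation is preserved. Third, for a simple fluid in unit shear the angular averages of ${1\over2}{\rm Tr}\,w^2$ and $({\bf\hat k}\cdot A{\bf\hat k})^2$ are $7/15$ and $1/15$, which are the known coefficients of the shear and sound tails \cite{EHL}.

The size and signs of the corrections are easiest to see when $K_1=K_2=K$, as is roughly true of the GB nematic \cite{Allen}, and when backflow is weak. By weak backflow we mean the limit $\nu_2\to\infty$ at fixed $\beta_i$, $\gamma_1$ and $\lambda$. Then $\kappa$ is a scalar, $u=\kappa'/\kappa+2\lambda\tilde A$, and $\phi_d=({\rm Tr}X+{1\over4}\gamma_1{\rm Tr}\,u^2)/\kappa$. Let ${\cal K}={\rm diag}(K,K,K_3)$ and ${\bf q}={\cal K}^{1/2}{\bf k}$. We have $\kappa=q^2+h$ and $\kappa'={\bf q}\cdot J{\bf q}+jh$, where $J$ is the symmetric part of
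\begin{equation}
-2{\cal K}^{-1/2}G{\cal K}^{1/2}+{\cal K}^{-1}\dot{\cal K}+{\rm Tr}G-\dot T/T,
\end{equation}
and $j=\dot\chi_a/\chi_a+{\rm Tr}G-\dot T/T$. We split $J$ into $\bar J={\rm Tr}J/3$ and a traceless part $J_0$. The angular average of $({\bf\hat q}\cdot J{\bf\hat q})^2$ is $\bar J^2+{2\over15}{\rm Tr}J_0^2$.

For $L=\infty$ we need the integrals over $d^3q/(2\pi)^3$ of $1/\kappa$, $q^2/\kappa^2$, $h/\kappa^2$, $q^4/\kappa^3$, $hq^2/\kappa^3$ and $h^2/\kappa^3$, with the zero-field integrands subtracted. They are $-\sqrt h/4\pi$ times $1$, ${3\over2}$, $-{1\over2}$, ${15\over8}$, $-{3\over8}$ and $-{1\over8}$ respectively. Hence
\begin{equation}
\label{closed}
\delta P=-\epsilon\left[Y+{\gamma_1\over8}{\rm Tr}J_0^2+{\gamma_1\lambda\over2}(3\bar J-j){\rm Tr}\tilde A+{\gamma_1\over16}(15\bar J^2-6\bar Jj-j^2)\right],
\end{equation}
where
\begin{equation}
\epsilon={k_BT\over4\pi K\xi},\qquad
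Y={\rm Tr}\tilde F+\alpha_1(4|{\bf a}|^2+2A_{33}{\rm Tr}\tilde A)-2\gamma_1W_{12}^2.
\end{equation}

For the shear viscosities $\bar J=j=0$. With $r=K_3/K$ and $\beta=\beta_1+\gamma_1\lambda^2$, Eq.~(\ref{closed}) gives
\begin{eqnarray}
\label{etas}
\delta\eta_1&=&\epsilon\,(2\eta_1-\eta_2-\eta_3-\alpha_1-\gamma_1r/4),\nonumber\\
\delta\eta_2&=&\epsilon\,(2\eta_2-\eta_1-\eta_3-\alpha_1-\gamma_1/4r),\nonumber\\
\delta\eta_3&=&\epsilon\,(2\eta_3-\eta_1-\eta_2+\gamma_1/4),\nonumber\\
\delta(2\nu_1+\nu_2)&=&\epsilon\,(3\beta/2+6\alpha_1-3\gamma_1/4).
\end{eqnarray}
Most of these terms arise because the field narrows the range of director orientations over which the viscosity is averaged. The remainder come from the relaxation of the distorted fluctuation spectrum. For the ordering $\eta_2<\eta_3<\eta_1$ found in the GB fluid \cite{SLP} and in experiment, the field lowers $\eta_2$ unless $\alpha_1$ is large and negative.

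The bulk viscosities involve the adiabatic derivatives
\begin{equation}
z_K={\partial\ln[(K^2K_3)^{1/3}/T]\over\partial\ln\rho}-{1\over3},\quad
z_H={\partial\ln(\chi_a/T)\over\partial\ln\rho}-1,\quad
z_r={\partial\ln r\over\partial\ln\rho},
\end{equation}
since $\bar J=-z_K{\rm Tr}G$ and $j=-z_H{\rm Tr}G$. Writing $z=(15z_K^2-6z_Kz_H-z_H^2)/16$, we find
\begin{eqnarray}
\delta\zeta&=&-\epsilon\gamma_1(z+z_r^2/12),\nonumber\\
\delta\nu_4&=&-\epsilon\left[{\beta\over2}+2\beta_3+\gamma_1\left(z+{(1-z_r)^2\over12}-{\lambda\over2}(3z_K-z_H)\right)\right].
\end{eqnarray}
Together with Eq.~(\ref{etas}) these give $\delta\nu_5$. If $|z_H|\le|z_K|$ then $z\ge z_K^2/2$, so the field lowers $\zeta$ by at least $\epsilon\gamma_1z_K^2/2$. A steep dependence of the Frank constants on density thus amplifies the correction. These are the adiabatic viscosities measured by ultrasound; a thermostat would alter the terms proportional to ${\rm Tr}G$.

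For the rotational viscosity Eq.~(\ref{closed}) gives
\begin{equation}
\delta\gamma_1=\epsilon\gamma_1\left[1-{(r-1)^2\over4r}\right].
\end{equation}
Since $\eta_1-\eta_2=\lambda\gamma_1$, this also fixes the shift in $\lambda$. When $r=1$ the relative shifts of $\gamma_1$, $\lambda$ and $\lambda\gamma_1$ are $\epsilon$, $2\epsilon$ and $3\epsilon$.

For three equal Frank constants the sign of $\delta\gamma_1$ can be established with no restriction on backflow or inertia. In the unit rotation $u=w=0$ and ${\rm Tr}X=-\gamma_1$. The remaining terms of Eq.~(\ref{phid}) have the form $-{1\over2}{\bf f}_0\cdot(\rho\kappa D)^{-1}{\bf f}_0$, where ${\bf f}_0=(E_{\alpha\beta},E_{\beta\alpha})^\top$ is independent of $h$. By Eq.~(\ref{fD}), $\rho\kappa D$ is $\kappa$ times a positive definite matrix plus $\kappa^2$ times another, both independent of $h$. These terms therefore cannot decrease with $h$, and to first order in $|H|$
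\begin{equation}
\label{bound}
\delta\gamma_1\ge\gamma_1\,{k_BT\over4\pi K\xi}
\end{equation}
for any viscosities and any density.

The excess over this bound is a single integral when inertia is negligible, as it is in laboratory nematics. Let $\cos\psi$ and $\sin\psi$ be the components of the 1-axis along ${\bf\hat e}_1$ and ${\bf\hat e}_2$. In units of $\gamma_1k\sin\theta$, Eq.~(\ref{E}) gives $E_{11}=2\lambda\cos\theta\cos\psi$, $E_{22}={1\over2}(\lambda-1)\cos\psi$, $E_{12}=\lambda\cos\theta\sin\psi$ and $E_{21}={1\over2}(\lambda+1)\sin\psi$. For $\rho\to0$ we then obtain
\begin{eqnarray}
{\delta\gamma_1\over\epsilon\gamma_1}&=&1+{\gamma_1\over2}\int_0^{\pi/2}d\theta\,\sin^3\theta\biggl[{4\lambda^2\cos^2\theta\over\mu_1+\gamma_1\Lambda_1^2}\nonumber\\
&&+{(\lambda-1)^2\over4(\mu_2+\gamma_1\Lambda_2^2)}+{\bf p}\cdot D_0^{-1}{\bf p}\biggr].
\end{eqnarray}
Here ${\bf p}=(\lambda\cos\theta,{1\over2}(1+\lambda))^\top$ and $(D_0)_{\alpha\beta}=\mu_\alpha\delta_{\alpha\beta}+{1\over2}\gamma_1\Lambda_\alpha\Lambda_\beta$, with $\mu$ and $\Lambda$ evaluated at $k=1$. If $\nu_1=\nu_2=\nu_3=\nu\gg\gamma_1$, the right side is $1+(1+3\lambda^2)\gamma_1/6\nu$ to first order. Backflow thus matters when $\gamma_1$ is comparable to $\nu$, and quantitative work should use the full Eq.~(\ref{phid}).

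The size dependence in zero field also has a closed form for equal Frank constants and weak backflow. For flows that preserve volume,
\begin{equation}
Kk^2\phi=Y-2\gamma_1\lambda({\rm Tr}\tilde A)\,{\bf\hat k}\cdot A{\bf\hat k}+2\gamma_1({\bf\hat k}\cdot A{\bf\hat k})^2.
\end{equation}
By cubic symmetry only the spherical harmonics of degree 0 and 4 survive in Eq.~(\ref{main}), and
\begin{equation}
\label{box}
\delta P=-{k_BT\over KL}\left[{b_0\over4\pi}\left(Y+{4\gamma_1\over15}{\rm Tr}A^2\right)-{5b_4\gamma_1\over12\pi^2}\left(\sum_iA_{ii}^2-{2\over5}{\rm Tr}A^2\right)\right],
\end{equation}
where the $A_{ii}$ are taken along the edges of the cube. The constant $b_0=2.837$ is the one familiar from self-diffusion \cite{DK,YH}. The constant $b_4$ is the smoothly cut off sum of $P_4({\bf l})/l^6$ over nonzero integer vectors, with $P_4=\sum_il_i^4-{3\over5}l^4$. The Ewald transformation gives
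\begin{equation}
b_4={\pi^3\over2}\sum_{\bf l}P_4({\bf l})\int_1^\infty dt\,(t^2+t^{3/2})e^{-\pi l^2t}\simeq1.67,
\end{equation}
for which the first three shells suffice. In this limit the relative excesses of $\gamma_1$ and $\lambda$ are $2.837\,k_BT/4\pi KL$ and twice that amount, for any orientation of the director in the cell.

The same modes control the time dependence of the Kubo integrands. We solve Eq.~(\ref{lyap}) for a time-dependent flow and use the fluctuation-dissipation theorem. The director and shear modes then contribute to the autocorrelation of $\sigma=G_{ij}\sigma_{ij}$ the term
\begin{equation}
{V\over k_BT}\langle\delta\sigma(t)\delta\sigma(0)\rangle\simeq{k_BT\over2}\int{d^3k\over(2\pi)^3}{\rm Tr}\left[(S\Theta e^{-Mt})^2\right].
\end{equation}
In zero field $M$ scales as $k^2$ and $S$ depends only on ${\bf\hat k}$, so this decays as $t^{-3/2}$. For $\sigma_{12}$, with $K_1=K_2$ and weak backflow, the average of ${\rm Tr}\,u^2$ over ${\bf\hat q}$ is ${8\over15}+2\lambda^2$, and the tail is
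\begin{equation}
\left(\lambda^2+{4\over15}\right){k_BT\over KK_3^{1/2}}\left({\gamma_1\over8\pi t}\right)^{3/2}.
\end{equation}
It exceeds the tail of a simple fluid of viscosity $\nu_2$ by a factor of order $(\gamma_1\nu_2/\rho K)^{3/2}$, and $\gamma_1\nu_2/\rho K$ is $10^3$ or more in laboratory nematics. A Kubo integral truncated at a time $t\ll\gamma_1\ell^2/K$ has a corresponding error proportional to $t^{-1/2}$.

We can now estimate these effects for the GB system. Its splay and twist constants are of order $k_BT/\sigma_0$, where $\sigma_0$ is the molecular width \cite{Allen}. The sample of Ref.~\cite{SLP} has $L=9.3\sigma_0$, for which $b_0k_BT/4\pi KL$ is about $0.02$. The field used there corresponds to a coherence length of roughly one to three $\sigma_0$, for which $\epsilon$ lies between $0.03$ and $0.08$. The shift in $\eta_1-\eta_2$, about $3\epsilon$, can therefore be ten to twenty percent. These figures are only indicative, since $\xi$ is of molecular size. For larger cells and weaker fields Eq.~(\ref{main}) becomes asymptotically exact within fluctuating hydrodynamics. It does not predict the limiting viscosities from the potential, but it does give them from simulations at a single $L$ and $H$, once the Frank constants and the thermal and thermodynamic coefficients are known. Evaluating its right side with the measured, uncorrected viscosities makes an error only of higher order in $1/\ell$.

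\end{document}
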